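\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The sharp concentration threshold for blow-up and condensation in the bosonic Nordheim equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Escobedo and Vel\'azquez showed that an isotropic solution of the bosonic Nordheim equation blows up if it has enough mass $m$ at energies below a small level $\rho$. We find the optimal form of this criterion. The threshold is $m\asymp\sqrt{\rho\log(1/\rho)}$, and no other local hypothesis is needed. In particular, the scale invariant condition $m\ge K\sqrt\rho$ is insufficient for every constant $K$. We obtain the exact constant in the threshold for perturbations of a Bose--Einstein distribution, and the exact asymptotics $\frac{\rho}{2m^2}\log(m/\rho^{3/2})$ of the longest lifespan above the threshold. By that time, almost all of the mass $m$ has condensed in every weak solution.

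\section{Introduction}

A homogeneous and isotropic gas of weakly interacting bosons is described by the occupation number $f(t,\e)$ of the states of energy $\e$. It solves Nordheim's equation \cite{Nor}:
\begin{gather}
\partial_tf_1=\iint W\big[f_3f_4(1+f_1+f_2)-f_1f_2(1+f_3+f_4)\big]d\e_3d\e_4,\label{eq}\\
W=\frac{\Phi}{\sqrt{\e_1}},\qquad \Phi=\min_{1\le j\le4}\sqrt{(\e_j)_+},\qquad \e_2=\e_3+\e_4-\e_1,\notag
\end{gather}
where $f_j=f(t,\e_j)$. The mass $N=\int\sqrt\e f\,d\e$ and the energy $E=\int\e^{3/2}f\,d\e$ are conserved. Compared with \cite{EV1}, we have absorbed a factor $8\pi^2/\sqrt2$ in the time and dropped a factor $4\pi\sqrt2$ from the mass and the energy.

The main theorem of Escobedo and Vel\'azquez \cite{EV1} gives an unspecified exponent $\theta_*>0$ such that a bounded solution blows up in finite time if, for some small $\rho$,
\begin{equation}\label{EV}
\int_0^rf_0\sqrt\e\,d\e\ge\nu r^{3/2}\quad(0<r\le\rho),\qquad \int_0^\rho f_0\sqrt\e\,d\e\ge K^*\rho^{\theta_*}.
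\end{equation}
Here $\nu>0$, and $K^*$ and the required smallness of $\rho$ depend on $N,E,\nu$. Under the same conditions weak solutions form a condensate, that is, a Dirac mass at $\e=0$. The criterion was used in \cite{EV2} to treat all data below the critical temperature.

Other criteria have been found since. Lu \cite{Lu3,Lu4} obtained condensation for data that are singular or strongly concentrated at the origin. Cai and Lu \cite[Proposition 5.6]{CL1} gave a condition at a single scale, with no analogue of the first inequality in \eqref{EV} and with exponent $1/10$. See \cite{CL2} for other kernels and \cite{ST} for wave kinetic equations. The strongest estimate known to us is due to Luo and Liu \cite{LL}, who treat a class of kernels containing \eqref{eq}. They show that a fixed mass $m$ below the level $\rho$ condenses in a time $O(m^{-2}\rho\log^2(1/\rho))$. If $m$ is allowed to depend on $\rho$, this corresponds to a mass of order $\sqrt\rho\,\log(1/\rho)$. We therefore regard the range $\theta_*<1/2$ as essentially contained in their work.

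The scaling of the cubic terms suggests that the true condition is $m\ge K\sqrt\rho$, and that the condensation time is $O(\rho/m^2)$. We show that both guesses are false, and that the correct answers are
\[
m\asymp\sqrt{\rho\log(1/\rho)}\qquad\text{and}\qquad T\sim\frac{\rho}{2m^2}\log\frac m{\rho^{3/2}}.
\]
The sufficient condition improves on \cite{LL} by an unbounded factor. We know of no earlier examples showing that a logarithm is necessary, and of no earlier sharp constant. All our results concern isotropic solutions.

Let us explain the mechanism. The slowest data are narrow peaks at $\e=\rho$. A peak is almost stationary for the cubic terms, but it is unstable: its variance grows at the rate $2m^2/\rho$. The quadratic terms provide perturbations of relative size $\rho^{3/2}/m$, which explains the time $T$ above. They also make the peak evaporate in a time of order one. The threshold expresses the competition between these two effects.

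The difficulty is to show that no other distribution is slower. We use the monotonicity property of the cubic terms, due to Lu \cite{Lu3} and central in \cite{EV1}. The special role of peaks was recognized in \cite{EV1}. The idea of creating a population at low energies with the quadratic terms and amplifying it with the cubic ones is used in \cite{LL}. We give a version of this argument that loses only one logarithm. It implies that, on the time scale $T$, a solution that has not condensed is a single peak at almost every time. The peak may move or jump. We follow a localized variance through these motions and show that it keeps growing at the full rate.

Section 2 contains the statements. Section 3 gives the amplification inequality, and Section 4 deduces an explicit criterion from it. Section 5 studies the variance of a peak. The sufficient conditions with sharp constant are proved in Section 6, and their optimality in Section 7. We write $\la\vp,\mu\ra=\int\vp\,d\mu$ and $\|f\|_1=\int_0^\infty|f|\,d\e$. The constant $C$ may change from line to line.

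\section{Main results of the paper.}

\subsection{Mild solutions.}

Let $X$ be the set of measurable $f\ge0$ such that $(1+\e)^\gamma f$ is bounded for some $\gamma>3$. We use the following result \cite[Theorem 3.4]{EV1}. Each $f_0\in X$ generates a unique maximal mild solution on an interval $[0,T_{\max})$. Its weighted norm is locally bounded in time, it satisfies \eqref{eq} in integrated form for each $\e$, and it conserves mass and energy. If $T_{\max}<\infty$, then $\limsup_{t\to T_{\max}}\|f(t)\|_\infty=\infty$.

\subsection{Blow-up results.}

\begin{theorem}\label{main}
Let $N,E>0$ and $0<\delta\le1$. There is $\rho_0=\rho_0(N,E,\delta)>0$ with the following property. If $f_0\in X$ has mass $N$ and energy $E$, and
\[
\int_0^\rho f_0\sqrt\e\,d\e\ge\Big((1+\delta)\sqrt{NE}\,\rho\log\frac1\rho\Big)^{1/2}
\]
for some $\rho\in(0,\rho_0]$, then $T_{\max}\le\log(4/\delta)/(2\sqrt{NE})$.
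\end{theorem}

The next theorem shows that the order of magnitude is optimal. It also identifies the constant near an equilibrium.

\begin{theorem}\label{threshold}
Let $F(\e)=(e^{\alpha+\beta\e}-1)^{-1}$, with $\alpha,\beta>0$, have mass $N$ and energy $E$. Fix $\varkappa>0$ and put
\[
\lambda_F=\int_0^\infty\e F\,d\e,\qquad m_\rho=\varkappa\Big(\lambda_F\,\rho\log\frac1\rho\Big)^{1/2}.
\]
The following holds for all sufficiently small $\rho$.

(i) If $\varkappa>1$, then $T_{\max}<\infty$ for every datum $F+q_0$ such that $q_0\in X$ is supported in $[0,\rho]$ and has mass $m_\rho$.

(ii) If $\varkappa<1$, then $T_{\max}=\infty$ for some datum of this form. There is also a datum with $T_{\max}=\infty$ that has mass exactly $N$ and energy exactly $E$, and satisfies $\int_0^\rho f_0\sqrt\e\,d\e\ge m_\rho$ and $f_0\ge F(0)/2$ on $[0,\rho]$.
\end{theorem}

\begin{remark}
Taking $\nu=F(0)/3$, we see that the criterion \eqref{EV} is false for every $\theta_*\ge1/2$, whatever the value of $K^*$.

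More precisely, let $m_*(\rho)$ be the supremum of the initial mass in $[0,\rho]$ over all global mild solutions with the mass and energy of $F$. All limit points of $m_*(\rho)^2/(\rho\log(1/\rho))$ as $\rho\to0$ lie in $[\lambda_F,\sqrt{NE}]$. We do not determine the constant in this last problem exactly. The ratio of the two bounds tends to $\sqrt{8/(3\pi)}\approx0.92$ as $\alpha\to\infty$.
\end{remark}

Above the threshold we find the longest lifespan, at every temperature.

\begin{theorem}\label{life}
Fix $N,E>0$. Let $T^*(\rho,m)$ be the supremum of $T_{\max}$ over the data in $X$ with mass $N$, energy $E$ and $\int_0^\rho f_0\sqrt\e\,d\e\ge m$. If $\rho\to0$, $m<N$ and $m^2/(\rho\log(1/\rho))\to\infty$, then
\[
T^*(\rho,m)=(1+o(1))\,\frac{\rho}{2m^2}\log\frac m{\rho^{3/2}}.
\]
\end{theorem}

\subsection{Weak solutions.}

We use Lu's measure solutions \cite{Lu2}, in the form of \cite[Definition 1.1]{CL1}. For a measure $g$ on $[0,\infty)$, and with $\Phi=\min\{x,y,z,(x+y-z)_+\}^{1/2}$, set
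\begin{align*}
\cC[\vp;g]&=\iiint\frac{\Phi}{\sqrt{xyz}}\big[\vp(z)+\vp(x+y-z)-\vp(x)-\vp(y)\big]dg(x)dg(y)dg(z),\\
\cS[\vp;g]&=\iint\Big(\int_0^{x+y}\frac{\Phi}{\sqrt{xy}}\,\vp(z)\,dz\Big)dg(x)dg(y),\\
\ell(x)&=\int\frac{\max(x,y)+\frac13\min(x,y)}{\sqrt{\max(x,y)}}\,dg(y).
\end{align*}
When a variable vanishes, $\cC$ is to be read in the symmetric form \eqref{sym} below, and the integrals in $\cS$ and $\ell$ are extended by continuity.

\begin{definition}
A weak solution is a family of nonnegative measures $g_t$ on $[0,\infty)$, with constant finite mass $N$ and energy $E$, such that for every $\vp\in C_b^2([0,\infty))$ the function $\la\vp,g_t\ra$ is $C^1$ and
\begin{equation}\label{weak}
\frac d{dt}\la\vp,g_t\ra=\cC[\vp;g_t]+\cS[\vp;g_t]-\la\ell\vp,g_t\ra.
\end{equation}
\end{definition}

Global weak solutions exist for all data with finite mass and energy \cite{Lu2}. If $f$ is a mild solution, then $g_t=\sqrt\e f(t,\e)d\e$ is a weak solution without condensate on $[0,T_{\max})$ \cite[Section 3]{EV1}. We put
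\[
\lambda(t)=\int\sqrt x\,dg_t(x),\qquad\Theta(t)=\exp\Big(-\int_0^t\lambda(s)\,ds\Big).
\]
The function $\lambda$ is continuous, and
\begin{equation}\label{ell}
\lambda\le\sqrt{NE},\qquad\lambda\le\ell(x)\le\lambda+N\sqrt x.
\end{equation}

\subsection{Finite time condensation results.}

All the sufficient conditions above follow from the next statement.

\begin{theorem}\label{cond}
For each $\delta\in(0,1)$ there is $D=D(\delta)>1$ with the following property. Let $g$ be a weak solution on $[0,T]$, and suppose that $g_0([0,\rho])\ge m\ge D\rho^{3/2}$ for some $\rho>0$. If
\begin{equation}\label{crit}
\frac{2m^2}\rho\int_0^T\Theta(t)^2e^{-2DN\sqrt\rho\,t}\,dt\ge(1+\delta)\log\frac m{\rho^{3/2}},
\end{equation}
then $g_T(\{0\})\ge(1-\delta)\,m\,\Theta(T)e^{-DN\sqrt\rho\,T}$.
\end{theorem}

The constant $D$ comes from a compactness argument. The following version is fully explicit, at the price of a numerical factor that we have not tried to optimize.

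\begin{theorem}\label{explicit}
Let $g$ be a weak solution on $[0,T]$, and let $\rho,m>0$ and $\nu\ge0$. Suppose that $g_0([0,\rho])\ge m$ and $g_0([0,r])\ge\nu r^{3/2}$ for $r\le\rho$. Put $\bar\lambda=\sqrt{NE}+2N\sqrt\rho$. If
\[
\frac{m^2}\rho\,\frac{1-e^{-2\bar\lambda T}}{2\bar\lambda}\ge2^{25}\log\Big(2+\frac{m\rho^{-3/2}}{1+2\nu/5}\Big),
\]
then $g_T(\{0\})\ge\frac12me^{-\bar\lambda T}$.
\end{theorem}

The value $\nu=0$ is allowed. If $f_0$ is nonincreasing, one can take $\nu=m\rho^{-3/2}$, and the logarithm is then bounded. So the scale invariant criterion does hold for monotone data.

Finally, condition \eqref{crit} is sharp on an arbitrary bounded background, including its damping factor. By a \emph{peak} with parameters $(\rho,m,h)$, where $0<h<\rho/2$, we mean the multiple of $\mathbf 1_{[\rho-h,\rho]}$ that has mass $m$.

\begin{theorem}\label{converse}
Let $B\ge1$ and $\delta\in(0,1)$. Suppose that $\rho\le\rho_1(B,\delta)$, $m\ge\sqrt\rho$ and $h\le h_1(\rho,m,B)$, with $\rho_1,h_1>0$ small enough. Let $f_0=F+q_0$, where $q_0$ is the peak with parameters $(\rho,m,h)$ and $F\in X$. Assume that $\|F\|_1$, $\|F\|_\infty$ and the mass and energy of $f_0$ are at most $B$. Then either $T_{\max}>10^{-3}B^{-2}$, or
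\[
\frac{2m^2}\rho\int_0^{T_{\max}}\Theta(t)^2dt>(1-\delta)\log\frac m{\rho^{3/2}}.
\]
\end{theorem}

\section{Monotonicity and amplification by the cubic terms.}

Given a triple $(x,y,z)$, let $a\le b\le c$ be its increasing rearrangement, and put
\[
u=b-a,\qquad v=c-b,\qquad\kappa=\sqrt{(1-v/a)_+}\quad(\kappa=0\text{ if }a=0).
\]
Symmetrization gives, as in \cite{Lu3} and \cite[Section 4]{EV1},
\begin{equation}\label{sym}
\begin{gathered}
\cC[\vp;\mu]=\frac13\iiint G_\vp\,d\mu^{\otimes3},\\
\sqrt{bc}\,G_\vp=\big[\vp(c+u)+\vp(c-u)-2\vp(c)\big]+\kappa\big[\vp(c)+\vp(a-v)-\vp(a)-\vp(b)\big],
\end{gathered}
\end{equation}
with $G_\vp=0$ if $b=0$. Note that $c-u=a+v$ and $|G_\vp|\le4\|\vp'\|_\infty$. If $\vp$ is convex, both brackets are nonnegative, so $G_\vp\ge0$.

We first remove the quadratic loss term by a change of variables.

\begin{definition}
Let $n,R>0$. A weakly continuous family $(\mu_\tau)_{0\le\tau\le\tau_*}$ of nonnegative measures on $[0,\infty)$ with bounded mass is an \emph{$(n,R)$-supersolution} if the following holds. For $\vp\in C_c^2([0,\infty))$, the function $\la\vp,\mu_\tau\ra$ is $C^1$, with derivative bounded by a constant times $\|\vp\|_{C^2}$. If moreover $\vp\ge0$ is supported in $[0,R]$, then
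\begin{equation}\label{super}
\frac d{d\tau}\la\vp,\mu_\tau\ra\ge\cC[\vp;\mu_\tau]+\frac1n\cS[\vp;\mu_\tau].
\end{equation}
\end{definition}

\begin{lemma}\label{scale}
(i) If $\mu$ is an $(n,R)$-supersolution and $\rho,m>0$, then the family $\tilde\mu_\tau(A)=m^{-1}\mu_{\tau_0+\rho\tau/m^2}(\rho A)$ is an $(nm\rho^{-3/2},R/\rho)$-supersolution.

(ii) Let $g$ be a weak solution. Let $\Lambda(t)\ge\lambda(t)+N\sqrt{R\rho}$ be continuous, and put $\vartheta(t)=\exp(-\int_0^t\Lambda)$. Then
\[
\mu_\tau(A)=\frac{g_t(\rho A)}{m\,\vartheta(t)},\qquad\tau=\frac{m^2}\rho\int_0^t\vartheta^2,
\]
defines an $(m\rho^{-3/2},R)$-supersolution.
\end{lemma}

\begin{proof}
Part (i) holds because $\cC$ and $\cS$ are homogeneous of degrees $3$ and $2$ in the measure, and of degrees $-1$ and $1/2$ in the energy. For (ii), let $\vp\ge0$ be supported in $[0,R\rho]$. By \eqref{weak} and \eqref{ell},
\[
\frac d{dt}\la\vp,g/\vartheta\ra\ge\vartheta^2\cC[\vp;g/\vartheta]+\vartheta\,\cS[\vp;g/\vartheta].
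\]
Since $\vartheta\le1$, the family $g/\vartheta$ is a $(1,R\rho)$-supersolution in the time $\int\vartheta^2$. Now apply (i).
\end{proof}

For $r>0$ define $\vp_r(x)=(r-x)_+$, $U_r(\tau)=\la\vp_r,\mu_\tau\ra$ and
\[
\Omega_r(\tau)=\iint_{[r,\infty)^2}\Big(1-\frac{2|y-z|}r\Big)_+\frac{d\mu_\tau(y)\,d\mu_\tau(z)}{\sqrt{yz}}.
\]

\begin{lemma}\label{amp}
If $\mu$ is an $(n,R)$-supersolution, $r\le R$ and $\tau_1\le\tau_2$, then
\[
U_r(\tau_2)-U_r(\tau_1)\ge\int_{\tau_1}^{\tau_2}\Big(\Omega_rU_r+\frac1n\cS[\vp_r;\mu_\tau]\Big)d\tau.
\]
In particular, $U_r$ and $\mu_\tau(\{0\})=\lim_{r\to0}U_r/r$ are nondecreasing in $\tau$.
\end{lemma}

\begin{proof}
Approximate $\vp_r$ uniformly by nonnegative convex $C^2$ functions supported in $[0,r]$. By Fatou's lemma, \eqref{super} holds for $\vp_r$ in integrated form. It remains to show that $\cC[\vp_r;\mu]\ge\Omega_rU_r$.

We have $G_{\vp_r}\ge0$ everywhere. If $a<r\le b$, then
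\[
\sqrt{bc}\,G_{\vp_r}=\vp_r(a+v)+\kappa v\ge(1-2v/r)_+\,\vp_r(a).
\]
Indeed, for $a\le r/2$ we have $r-a-v\ge(1-2v/r)(r-a)$. For $a>r/2$ we have $\vp_r(a+v)+\kappa v\ge\kappa\vp_r(a)$ and $\kappa\ge\kappa^2\ge(1-2v/r)_+$. Any of the three variables can play the role of $a$, which cancels the factor $1/3$ in \eqref{sym}.
\end{proof}

\section{An explicit estimate for the condensation time.}

\begin{proposition}\label{crude}
Let $0<\eta\le1/2$ and $\nu\ge0$. Let $\mu$ be an $(n,2/\eta)$-supersolution with $\mu_0([0,1])\ge1$ and $\mu_0([0,r])\ge\nu r^{3/2}/n$ for $r\le1$. Put $\tilde n=n/(1+2\nu/5)$. If $\tau_*\ge2^{21}\eta^{-4}\log(2+\tilde n)$, then $\mu_{\tau_*}(\{0\})\ge1-\eta$.
\end{proposition}

\begin{proof}
Let $r\le1$ and $2r\le R\le2/\eta$, and write $\beta=\mu_\tau([r,R])$. The function $(1-2|y-z|/r)_+$ equals $\frac2r\int\mathbf 1_{[s,s+r/2]}(y)\mathbf 1_{[s,s+r/2]}(z)\,ds$. For $y,z\in[r,R]$, only an interval of values of $s$ of length at most $R$ contributes. The Cauchy--Schwarz inequality therefore gives $\Omega_r\ge r\beta^2/(2R^2)$. Also, $\Phi=\sqrt z$ when $z\le r\le x,y$, so
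\[
\cS[\vp_r;\mu_\tau]\ge\frac4{15}\,\frac{r^{5/2}\beta^2}R\ge\frac{r\beta^2}{2R^2}\,r^{5/2}.
\]
Put $u_r=U_r/r$. By Lemma \ref{amp} and Gronwall's inequality,
\begin{equation}\label{exp}
u_r(\tau_2)+\frac{r^{3/2}}n\ge\Big(u_r(\tau_1)+\frac{r^{3/2}}n\Big)\exp\Big(\frac r{2R^2}\int_{\tau_1}^{\tau_2}\beta^2d\tau\Big).
\end{equation}
The first factor on the right is at least $r^{3/2}/\tilde n$, because $u_r(\tau_1)\ge u_r(0)\ge2\nu r^{3/2}/(5n)$.

For $j\ge0$ define
\[
\eta_j=2^{-j-3}\eta,\qquad R_j=\frac2\eta\,16^{-j},\qquad r_j=\eta_jR_{j+1}=2^{-5j-6},
\]
\[
M_0=1-\frac\eta2,\qquad M_{j+1}=M_j-2\eta_j,\qquad\Delta_j=\frac{2R_j^2}{r_j\eta_j^2}\log\big(1+\tilde nr_j^{-3/2}\big).
\]
Then $M_j\downarrow1-\eta$, and
\[
\sum_j\Delta_j\le2^{15}\eta^{-4}\log(2+\tilde n)\sum_j2^{-j}\Big(10+\frac{15j}2\Big)\le\tau_*.
\]
We claim that $u_{R_j}(\tau_j)\ge M_j$, where $\tau_j=\sum_{i<j}\Delta_i$. This is true for $j=0$. Assume it for $j$, so that $\mu_\tau([0,R_j])\ge M_j$ for $\tau\ge\tau_j$.

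Suppose that $\mu_\tau([0,r_j))<M_j-\eta_j$ throughout $[\tau_j,\tau_{j+1}]$. Then $\mu_\tau([r_j,R_j])\ge\eta_j$ on this interval, and \eqref{exp} gives $u_{r_j}(\tau_{j+1})\ge1$. This is impossible, since $u_{r_j}\le\mu_\tau([0,r_j))<1$. Hence $\mu_\tau([0,r_j))\ge M_j-\eta_j$ at some time of the interval. At that time $u_{R_{j+1}}\ge(1-\eta_j)(M_j-\eta_j)\ge M_{j+1}$, and the claim follows by monotonicity.

Thus $u_{R_j}(\tau_*)\ge1-\eta$ for every $j$, and we let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Use Lemma \ref{scale}(ii) with $R=4$ and $\Lambda=\bar\lambda$, and then Proposition \ref{crude} with $\eta=1/2$.
\end{proof}

\section{Growth of the variance of a peak.}

In this section we fix $x_*\in(0,1]$ and $\eta\in(0,1/10)$, and put
\[
d=\eta x_*/10,\qquad\cK=[x_*/2,2].
\]
We consider finite measures with $\mu([0,10])\le B_0$, and write $\Omega=\Omega_8$. Constants may depend on $x_*$, $\eta$, $B_0$ and the fixed test functions.

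Call $\vp\in C^2(\mathbb R)$ \emph{admissible} if it is nonnegative, supported in $\cK$, and convex near its zero set. Such a function satisfies
\begin{equation}\label{sd}
\vp(x+u)+\vp(x-u)-2\vp(x)\ge-Cu^2\vp(x)\qquad(x,u\in\mathbb R).
\end{equation}
For small $u$, this follows from convexity if $x$ is near the zero set, and from a positive lower bound on $\vp(x)$ otherwise. For the remaining $u$, it follows from $\vp\ge0$.

\begin{lemma}\label{loss}
If $\vp$ is admissible, then
\begin{equation}\label{point}
G_\vp\ge-C\big(\vp(a)+\vp(b)+\vp(c)\big)\mathbf 1_{\{c\le10\}}-\frac{\vp(a)}{\sqrt{bc}}\mathbf 1_{\{b\ge8,\ v\le2\}},
\end{equation}
and
\begin{equation}\label{gain}
\cC[\vp;\mu]\ge\frac1C\iiint_{\cK^3}\vp(x+y-z)\,d\mu^{\otimes3}-(C+2\Omega)\la\vp,\mu\ra.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sym} and \eqref{sd}, $\sqrt{bc}\,G_\vp\ge-Cu^2\vp(c)-\kappa\vp(b)-\kappa\vp(a)$. If $\vp(c)\ne0$, then $c\le2$ and $u^2/\sqrt{bc}\le2$. If $\kappa\vp(b)\ne0$, then $b\ge x_*/2$ and $c\le4$. If $\kappa\vp(a)\ne0$, then $b\ge x_*/2$ and $v\le2$, so either $c\le10$ or $b\ge8$. This proves \eqref{point}.

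The last term of \eqref{point} contributes at least $-2\Omega\la\vp,\mu\ra$ to $\cC$. To obtain \eqref{gain}, use \eqref{point} outside $\cK^3$ and the unsymmetrized form of $\cC$ on $\cK^3$. There the kernel $\Phi/\sqrt{xyz}$ is bounded, and it is bounded below when $x+y-z\in\cK$.
\end{proof}

Fix an even function $\psi\in C^2(\mathbb R)$ that equals $x^2$ for $|x|\le d$, is positive for $0<|x|<2d$, vanishes for $|x|\ge2d$, and is convex near $\pm2d$. Since $(\psi')^2\le2\|\psi''\|_\infty\psi$, we have
\begin{equation}\label{shift}
|\psi(x+y)-\psi(x)|\le\eta\,\psi(x)+Cy^2.
\end{equation}
Let $I$ be a closed interval of length $d/2$ that meets $[x_*,1]$. The functions $\psi_\xi=\psi(\cdot-\xi)$, $\xi\in I$, are admissible with uniform constants. We define the localized variance by
\[
Z(\xi)=\la\psi_\xi,\mu\ra,\qquad V_I=\min_{\xi\in I}Z(\xi).
\]
Minimizing over the centre removes the need to know the exact position of the peak.

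\begin{lemma}\label{var}
If $\xi\in I$ and $Z(\xi)=V_I$, then $\cS[\psi_\xi;\mu]\ge\mu(I)^2/C$ and
\[
\cC[\psi_\xi;\mu]\ge\Big((2-10\eta)\mu(I)^2-C\mu([0,10]\setminus I)-2\Omega\Big)V_I.
\]
\end{lemma}

\begin{proof}
The first bound holds because $\Phi\ge\sqrt{x_*/2}$ when $x,y\in I$ and $\psi_\xi(z)\ne0$.

For the second, write $\vp=\psi_\xi$. Let $\bar\xi\in I$ be the mean of $\mu|_I$, with $\bar\xi=\xi$ if $\mu(I)=0$. Then
\begin{equation}\label{mean}
\mu(I)(\bar\xi-\xi)^2\le\int_I(y-\xi)^2d\mu(y)\le V_I.
\end{equation}
If all three variables are within distance $2d$ of $I$, then $\kappa\ge1-\eta$ and $\sqrt{bc}\le1+\eta$. We divide the triples into three classes.

\emph{Three variables in $I$.} All the arguments of $\vp$ in \eqref{sym} are within distance $d$ of $\xi$. Hence
\[
\sqrt{bc}\,G_\vp=2u^2+2\kappa v(u+v)\ge\kappa\big(u^2+v^2+(u+v)^2\big).
\]
The contribution of this class to $\cC$ is at least
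\[
(1-2\eta)\mu(I)\iint_{I^2}(y-y')^2d\mu\,d\mu=(2-4\eta)\mu(I)^2\int_I\psi_{\bar\xi}\,d\mu.
\]

\emph{Two variables $y,y'$ in $I$, and the third one $z$ outside $I$.} If $z>10$, then $G_\vp\ge0$ by \eqref{point}, and $\psi_{\bar\xi}(z)=0$. For $z\le10$ put
\[
\pi_z=\psi_{\bar\xi}(z),\qquad e=(y-\xi)^2+(y'-\xi)^2+(\bar\xi-\xi)^2.
\]
By \eqref{shift} and the evenness of $\psi$, each of the numbers
\[
\vp(z),\qquad\vp\big(z\pm(y-y')\big),\qquad\vp(y+y'-z)
\]
differs from $\pi_z$ by at most $\eta\pi_z+Ce$. Moreover $\vp(y),\vp(y')\le e$.

If $z$ lies to the left of $I$, then $a=z$. The first bracket in \eqref{sym} is at least $(2-2\eta)\pi_z-Ce$, and the second is at least $-2\eta\pi_z-Ce$. If $z$ lies to the right of $I$, then $c=z$. The first bracket is at least $-4\eta\pi_z-Ce$, and the second, when $\kappa\ne0$, is at least $(2-2\eta)\pi_z-Ce$. In both cases $b\ge x_*/2$, and $\pi_z\ne0$ forces $z$ to be within distance $2d$ of $I$. Therefore
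\[
G_\vp\ge(2-10\eta)\pi_z-Ce.
\]
By \eqref{mean}, $\iint_{I^2}e\,d\mu\,d\mu\le3\mu(I)V_I$. So this class contributes at least
\[
(2-10\eta)\mu(I)^2\int_{I^c}\psi_{\bar\xi}\,d\mu-C\mu([0,10]\setminus I)V_I.
\]

\emph{At most one variable in $I$.} Use \eqref{point}. Whichever variable carries the factor $\vp$, one of the other two lies outside $I$. The contribution is at least $-(C\mu([0,10]\setminus I)+2\Omega)V_I$.

Add the three contributions and use $Z(\bar\xi)\ge V_I$.
\end{proof}

Now let $\mu_\tau$ be a supersolution with $R\ge8$. The functions $Z(\xi,\tau)$ are $C^1$ and uniformly Lipschitz in $\tau$, so $V_I(\tau)$ is Lipschitz. At a point of differentiability we have
\begin{equation}\label{env}
V_I'(\tau)=\partial_\tau Z(\xi,\tau)\ge\cC[\psi_\xi;\mu_\tau]+\frac1n\cS[\psi_\xi;\mu_\tau]
\end{equation}
for any minimizer $\xi$, because $Z(\xi,\cdot)-V_I$ has a minimum at $\tau$.

\section{End of the proofs of Theorems \ref{cond} and \ref{main}.}

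\begin{proposition}\label{sharp}
For each $\delta\in(0,1)$ there is $D>1$ with the following property. If $\mu$ is an $(n,D^2)$-supersolution with $n\ge D$, $\mu_0([0,1])\ge1$ and $\tau_*\ge\frac{1+\delta}2\log n$, then $\mu_{\tau_*}(\{0\})\ge1-\delta$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $(n_k,R_k)$-supersolutions $\mu^k$, with $n_k,R_k\to\infty$, that satisfy the hypotheses and have final condensate less than $1-\delta$. Put $L=\log n_k$ and $S=\frac12+\frac\delta4$. We work on the time interval $[0,SL]$, and often omit the index $k$.

\emph{Step 1: bounds for the mass.} Fix $r>0$. Suppose that $M=\mu_\tau([0,r])\ge1-\delta/2$ for some $\tau\le SL$. Rescale from time $\tau$ by Lemma \ref{scale}(i), with $(\rho,m)=(r,M)$. The remaining rescaled time is at least $M^2\delta L/(4r)$. The conclusion of Proposition \ref{crude} with $\eta=\delta/2$ fails, since $(1-\delta/2)M\ge1-\delta$. Hence, for large $k$,
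\[
M^2L\le C_\delta\,r\log\big(2+n_kMr^{-3/2}\big)\le C_\delta\,r\big(L+\log(2+Mr^{-3/2})\big).
\]
It follows that, for each fixed $r$ and all large $k$,
\begin{equation}\label{apr}
\sup_{\tau\le SL}\mu^k_\tau([0,r])\le\max\Big\{1-\frac\delta2,\sqrt{2C_\delta r}\Big\}.
\end{equation}
In particular, the masses of $[0,10]$ are bounded by some $B_0$. There is also $x_*\in(0,1]$ such that the masses of $[0,x_*]$ are at most $1-\delta/2$. Since $U_8(0)\ge7$, Lemma \ref{amp} gives
\begin{equation}\label{Om}
\int_0^{SL}\Omega\,d\tau\le C.
\end{equation}

\emph{Step 2: the limit is a peak.} The functions $\sigma\mapsto U^k_r(\sigma L)$ are nondecreasing and, for each $r$, uniformly bounded. By Helly's theorem, a subsequence converges for every $\sigma\in[0,S]$ and every rational $r$. Linear combinations of these $\vp_r$ approximate every function in $C_c([0,\infty))$. So $\mu^k_{\sigma L}$ converges vaguely on $[0,\infty)$ to a measure $\bar\mu_\sigma$, for each $\sigma$.

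By Lemma \ref{amp}, $\int_0^S(\Omega^k_rU^k_r)(\sigma L)\,d\sigma\le C_r/L\to0$. By Fatou's lemma, there is a set $\Sigma\subset(0,S)$ of full measure on which $\liminf_k(\Omega^k_rU^k_r)(\sigma L)=0$ for all rational $r$. If the support of $\bar\mu_\sigma$ contained two points, this would fail for any $r$ strictly between them. Thus
\[
\bar\mu_\sigma=M(\sigma)\,\delta_{x(\sigma)}\qquad(\sigma\in\Sigma).
\]
For every $r$, the quantity $M(\sigma)(r-x(\sigma))_+$ is nondecreasing in $\sigma$ and at least $(r-1)_+$. Hence $M\ge1$, $x\le1$, and $x$ is nonincreasing on $\Sigma$. Step 1 gives $x\ge x_*$.

We now use Section 5 with $\eta=\delta/20$. Since $x$ is monotone, there are $0=\sigma_0<\dots<\sigma_J=S$ and closed intervals $I_1,\dots,I_J$ of length $d/2$ such that $x(\sigma)$ lies in the middle third of $I_j$ for $\sigma\in\Sigma\cap(\sigma_{j-1},\sigma_j)$. For these $\sigma$,
\begin{equation}\label{conc}
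\liminf_k\mu^k_{\sigma L}(I_j)\ge1,\qquad\mu^k_{\sigma L}([0,10]\setminus I_j)\to0.
\end{equation}
Define the exponents
\[
\omega_j(\sigma)=\liminf_k\frac1L\log V^k_{I_j}(\sigma L)\in[-\infty,0].
\]

\emph{Step 3: growth.} Integrate \eqref{env} using Lemma \ref{var}. By \eqref{Om}, \eqref{conc}, Fatou's lemma and dominated convergence,
\begin{equation}\label{grow}
\omega_j(\sigma')\ge\omega_j(\sigma)+(2-10\eta)(\sigma'-\sigma),\qquad\sigma_{j-1}\le\sigma\le\sigma'\le\sigma_j.
\end{equation}
If we keep the quadratic term instead, we get
\[
V_{I_1}'\ge-(C+2\Omega)V_{I_1}+\frac{\mu_\tau(I_1)^2}{Cn_k}.
\]
For $0<\sigma\le\sigma_1$, we have $\int_0^{\sigma L}\mu_\tau(I_1)^2d\tau\to\infty$. Hence $\omega_1(\sigma)\ge-1-C\sigma$. Inserting this in \eqref{grow} and letting $\sigma\downarrow0$ gives
\begin{equation}\label{start}
\omega_1(\sigma_1)\ge-1+(2-10\eta)\sigma_1.
\end{equation}

\emph{Step 4: the variance follows the peak.} Let $j<J$, $\sigma'\in\Sigma\cap(\sigma_{j-1},\sigma_j)$ and $\sigma\in(\sigma_j,\sigma_{j+1}]$. By \eqref{gain} and \eqref{Om}, every admissible $\vp$ satisfies
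\[
\la\vp,\mu_{\tau_2}\ra\ge C^{-1}e^{-C(\tau_2-\tau_1)}\la\vp,\mu_{\tau_1}\ra\qquad(\tau_1\le\tau_2\le SL).
\]
Apply this from the time $\sigma_jL$ to the functions $\psi_z$, $z\in I_j$. Apply it also from the time $\sigma'L$ to a fixed admissible function that is supported in $I_j$ and positive in its interior. For large $k$ and $\sigma_jL\le\tau\le\sigma L$, we obtain
\begin{equation}\label{rem}
\int_{I_j}Z(z,\tau)\,d\mu_\tau(z)\ge C^{-1}e^{-C(\sigma-\sigma')L}\,V_{I_j}(\sigma_jL),
\end{equation}
with $C$ independent of $\sigma$ and $\sigma'$.

Let $\xi$ be a minimizer for $V_{I_{j+1}}$. In \eqref{gain} with $\vp=\psi_\xi$, keep only $x\in I_{j+1}$, $y\in\cK$ and $z\in I_j$. By \eqref{shift},
\[
\psi_\xi(x+y-z)\ge\tfrac12\psi_z(y)-C(x-\xi)^2.
\]
Together with \eqref{mean} and \eqref{env}, this gives
\[
V_{I_{j+1}}'\ge\frac{\mu_\tau(I_{j+1})}C\int_{I_j}Z(z,\tau)\,d\mu_\tau(z)-(C+2\Omega)V_{I_{j+1}}.
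\]
Integrating over $[\sigma_jL,\sigma L]$ and using \eqref{Om}, \eqref{conc} and \eqref{rem}, we find
\[
\omega_{j+1}(\sigma)\ge\omega_j(\sigma_j)-C(\sigma-\sigma').
\]
Insert this in \eqref{grow}, and let $\sigma'\uparrow\sigma_j$ and $\sigma\downarrow\sigma_j$. The result is
\[
\omega_{j+1}(\sigma_{j+1})\ge\omega_j(\sigma_j)+(2-10\eta)(\sigma_{j+1}-\sigma_j).
\]
With \eqref{start} we conclude that
\[
\omega_J(S)\ge-1+\Big(2-\frac\delta2\Big)\Big(\frac12+\frac\delta4\Big)>0.
\]
This contradicts $\omega_J\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}]
Use Lemma \ref{scale}(ii) with $R=D^2$ and $\Lambda=\lambda+DN\sqrt\rho$, and then Proposition \ref{sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m^2=(1+\delta)\sqrt{NE}\,\rho\log(1/\rho)$ and $T=\log(4/\delta)/(2\sqrt{NE})$. Suppose that $T_{\max}>T$. As $\rho\to0$, we have $\log(m\rho^{-3/2})\sim\log(1/\rho)$. By \eqref{ell}, the left side of \eqref{crit}, with $D=D(\delta/4)$, is at least
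\[
(1+\delta)\big(1-\delta/4-o(1)\big)\log(1/\rho)\ge\big(1+\delta/2-o(1)\big)\log(1/\rho).
\]
So for small $\rho$, Theorem \ref{cond} with $\delta/4$ gives a condensate at time $T$. This is impossible for a bounded solution.
\end{proof}

\section{Optimality of the criterion.}

\subsection{Separating the peak from the background.}

Write \eqref{eq} as
\[
\partial_tf=J_3[f,f,f]+J_2[f,f]-\big(\Gamma[f]+\ell[f]\big)f.
\]
Here $\ell[f]$ is the function $\ell$ of the measure $\sqrt\e f\,d\e$, and
\[
J_3[u,v,w]=\iint Wu_2v_3w_4,\qquad J_2[v,w]=\iint Wv_3w_4,\qquad\Gamma[f]=\iint W(2f_2f_4-f_3f_4).
\]
A change of variables gives $\Gamma[f](x)=\iint\chi(x,y,z)f(y)f(z)\,dy\,dz$, where $\chi$ is symmetric in $y,z$ and, for $y\le z$,
\[
\sqrt x\,\chi=\sqrt{\min(x,y)}+\sqrt{\min(x,y,(x+y-z)_+)}-\sqrt{\min(x,y,(y+z-x)_+)}.
\]
Thus $0\le\chi\le2$. The positivity of $\Gamma$ is due to Lu \cite{Lu4}. We also use $W\le1$ and, for fixed $\e_3,\e_4$,
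\begin{equation}\label{Wint}
\int W\,d\e_1\le\int_0^{\e_3+\e_4}\sqrt{\min(\e_3,\e_4)/\e_1}\,d\e_1\le3\sqrt{\e_3\e_4}.
\end{equation}
Let $\cN[p]$ be the integral in $\e_1$ of the right side of \eqref{eq}, evaluated at $f=p$. If $p$ has mass at most $N$, then $\cN[p]\le\|p\|_1^3+3N^2$.

\begin{lemma}\label{split}
Let $f$ be the mild solution with datum $F+q_0$ and mass $N$, where $F\in X$ and $q_0$ is the peak with parameters $(\rho,m,h)$. Then $f=p+q$ on $[0,T_{\max})$, where $p,q\ge0$, $p(0)=F$, and $q$ has mass at most $m$ and energy at most $\rho m$. Put
\[
K=\|q\|_1,\qquad P=\|p\|_1,\qquad A=1+\|p\|_\infty,\qquad\bar K=m/\sqrt\rho.
\]

(i) Given $T_1,\eta>0$, we have $K(t)\le\bar K\Theta(t)+\eta$ for $t\le T_1$, provided that $h\le h_0(\rho,m,T_1,\eta)$.

(ii) $A(t)\le A(0)\exp\big(2\int_0^t(K+P)^2\big)$.

(iii) $P'\le\cN[p]+10Am^2+6mN+6mP\sqrt{AP}$ almost everywhere.
\end{lemma}

\begin{proof}
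Define $q$ by
\[
\partial_tq=J_3[q,q,q]-(\Gamma[f]+\ell[f])q,\qquad q(0)=q_0.
\]
The iterates of the Duhamel formula, started from zero, increase and stay below $f$. They give a solution with $0\le q\le f$. Put $p=f-q$. Since $\chi\ge0$, we have $\Gamma[f]\ge\Gamma[p]+\Gamma[q]$. In particular, $\partial_tq$ is at most $J_3[q,q,q]-\Gamma[q]q$. This is the cubic collision term of $q$, which conserves mass and energy. The bounds on the mass and energy of $q$ follow.

(i) Let $\zeta(\e)=\min(1,|\e-\rho|/\rho)$ and $Y=\int\zeta q\,d\e$. Since $\zeta_1\le\zeta_2+\zeta_3+\zeta_4$, we have $Y'\le3K^2Y$. Also $Y(0)\le hK(0)/\rho$.

The kernel $\chi$ is nonnegative, homogeneous of degree zero, equal to $1$ at $(\rho,\rho,\rho)$, and Lipschitz near that point. Hence $\chi\ge1-C(\zeta(x)+\zeta(y)+\zeta(z))$. Using \eqref{ell}, we obtain
\[
K'\le K^3-\int q\,\Gamma[q]\,d\e-\lambda K\le CK^2Y-\lambda K.
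\]
Now $K(0)\to\bar K$ as $h\to0$. As long as $t\le T_1$ and $K\le\bar K+2\eta$, we have $Y=O(h)$, and therefore $K\le K(0)\Theta+O(h)$, uniformly in $F$. Part (i) follows by continuity.

(ii) The equation for $p$ is
\begin{equation}\label{peq}
\partial_tp=J_3[f,f,f]-J_3[q,q,q]+J_2[f,f]-(\Gamma[f]+\ell[f])p.
\end{equation}
The terms of $J_3$ that are linear in $p$ are at most
\[
\|p\|_\infty\iint W(q_3q_4+2q_2q_4)\le(\Gamma[q]+2K^2)\|p\|_\infty.
\]
The remaining terms of $J_3$ are at most $(3KP+P^2)\|p\|_\infty$, and $J_2[f,f]\le(K+P)^2$. Thus
\[
\partial_tp\le\Gamma[q]\big(\|p\|_\infty-p\big)+2(K+P)^2A.
\]
Let $\bar A$ be the right side of (ii), and put $w=1+p-\bar A$. Since $\Gamma[q]\le2K^2$,
\[
\partial_tw\le-\Gamma[q]w+4(K+P)^2(A-\bar A)_+,\qquad w(0)\le0.
\]
Hence $(A-\bar A)_+(t)\le4\int_0^t(K+P)^2(A-\bar A)_+$, and Gronwall's inequality gives (ii).

(iii) Integrate \eqref{peq}, using $\Gamma[f]\ge\Gamma[p]+\Gamma[q]$ and $\ell[f]\ge\ell[p]$. The terms without $q$ give $\cN[p]$. Those with two factors $q$ are
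\[
\iiint Wq_3q_4(1+p_1+p_2)+2\iiint Wq_2q_4(p_3-p_1).
\]
The first integral is at most $6Am^2$, by \eqref{Wint}. In the second, exchange $(\e_1,\e_2)$ with $(\e_3,\e_4)$ in the term containing $p_1$. It becomes
\[
2\iiint\Phi\,q_2q_4p_3\big(\e_1^{-1/2}-\e_3^{-1/2}\big)d\e_1d\e_2d\e_4,\qquad\e_3=\e_1+\e_2-\e_4.
\]
The integrand can be positive only if $\e_2>\e_4$. In that case the parenthesis has integral $2\sqrt{\e_2-\e_4}$ in $\e_1$, and $\Phi\le\sqrt{\e_4}$. So this term is at most $4Am^2$.

The term $2J_2[q,p]$ contributes at most $6mN$. There remain three cubic terms with one factor $q_j$. In each of them, use $W\le\sqrt{\e_j/\e_1}$ and integrate first in $\e_1$, keeping fixed $\e_j$ and the argument of one factor $p$. The inequality $\int_0^\infty\e^{-1/2}w\,d\e\le2\sqrt{\|w\|_\infty\|w\|_1}$ bounds each term by $2mP\sqrt{AP}$.
\end{proof}

The proof of (ii) also applies with $q=0$. It shows that a solution cannot blow up while $\|f\|_1$ stays bounded, a known fact (see \cite{Lu4,BV}).

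\subsection{Proof of Theorems \ref{converse} and \ref{life}.}

\begin{proof}[Proof of Theorem \ref{converse}]
Put $T_0=10^{-3}B^{-2}$ and $n=m\rho^{-3/2}\ge1/\rho$, so that $m^2=\bar K^3/n$. Choose $h$ so that Lemma \ref{split}(i) holds with $T_1=T_0$ and $\eta=1$. Suppose that
\[
T_{\max}\le T_0,\qquad2\bar K^2\int_0^{T_{\max}}\Theta^2\le(1-\delta)\log n.
\]
Since $\lambda\le B$, we have $\Theta\ge1/2$ on $[0,T_{\max})$. Hence $\bar K^2T_{\max}\le2\log n$.

Let $\bar P=4B+\bar Kn^{-\delta/4}$. As long as $P\le\bar P$, we have
\[
K+P\le(1+2n^{-\delta/4})\bar K\Theta+4B+1.
\]
For small $\rho$, Lemma \ref{split}(ii) then gives $A\le Cn^{1-\delta/2}$, with $C=C(B,\delta)$. By Lemma \ref{split}(iii) and Young's inequality,
\[
P'\le4P^3+9B^2+13Am^2\le4\bar P^3+9B^2+C\bar K^3n^{-\delta/2}.
\]
For small $\rho$ we have $4\bar P^2T_{\max}\le128B^2T_0+16n^{-\delta/2}\log n\le1/4$. Consequently
\[
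P\le2B+\bar P/4+C\bar Kn^{-\delta/2}\log n\le3\bar P/4.
\]
By continuity, $P\le\bar P$ on all of $[0,T_{\max})$. So $\|f\|_1$ is bounded, which contradicts $T_{\max}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{life}]
Let $\bar T=\frac\rho{2m^2}\log(m\rho^{-3/2})$. The assumptions imply that $\bar T\to0$ and $m\ge\sqrt\rho$. The damping factor in \eqref{crit} tends to $1$ uniformly on $[0,3\bar T]$. Hence Theorem \ref{cond} gives $T^*\le(1+2\delta)\bar T$ for small $\rho$.

For the lower bound, add to a peak a function $F$ that is constant on an interval $[R,2R]$ and zero elsewhere. Choose $R$ and the constant so that the total mass and energy are $N$ and $E$. For small $\rho$ we have $R\ge E/(4N)$, so $\|F\|_1$ and $\|F\|_\infty$ are bounded in terms of $N$ and $E$. Since $\Theta\le1$, Theorem \ref{converse} gives $T^*\ge(1-\delta)\bar T$ for small $\rho$. Finally, $\delta$ is arbitrary.
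\end{proof}

\subsection{Proof of Theorem \ref{threshold}.}

From now on $F$ is the equilibrium of Theorem \ref{threshold}. Two stability properties are needed.

\begin{lemma}\label{entropy}
Let $f^k_0\in X$ satisfy $f_0^k(\e)\ge a_kF(b_k\e)$ for some $a_k,b_k>0$. Suppose that $\int(\e^{1/2}+\e^{3/2})|f_0^k-F|\,d\e\to0$. Then, uniformly on the intervals of existence,
\[
\int\e^{3/2}|f^k(t)-F|\,d\e\to0\qquad\text{and}\qquad\lambda^k(t)\to\lambda_F.
\]
\end{lemma}

\begin{proof}
Let $s(y)=(1+y)\log(1+y)-y\log y$, so that $s'(F)=\alpha+\beta\e$. Consider
\[
H(f)=\int\big[s(F)-s(f)+(\alpha+\beta\e)(f-F)\big]\sqrt\e\,d\e.
\]
The integrand is nonnegative and strictly convex in $f$, and it vanishes only at $f=F$.

By the conservation laws and the $H$-theorem (see \cite{Lu1}), $H(f^k(t))$ is nonincreasing. The usual symmetrization is justified here. Indeed, on compact time intervals $f^k\ge f_0^ke^{-C(1+\sqrt\e)}$, so $s'(f^k)\le C(1+\e)$. The collision terms are integrable against $(1+\e)\sqrt\e$ because $\gamma>3$.

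Fatou's lemma, applied to $s(f_0^k)\ge0$, gives $H(f_0^k)\to0$. Hence, for any choice of times $t_k$, we have $f^k(t_k)\to F$ locally in measure. The energies converge, so Scheff\'e's lemma gives the first assertion. The second follows from the Cauchy--Schwarz inequality and the bound on the mass.
\end{proof}

\begin{lemma}\label{barrier}
Put $b_0=\sqrt{\lambda_F}/2$. There is $\delta_0>0$ such that $\cN[p]\le-\lambda_Fb_0/8$ whenever $p\in X$ satisfies
\[
\int\e^{3/2}|p-F|\,d\e\le\delta_0,\qquad b_0/4\le\|p\|_1-\|F\|_1\le b_0.
\]
\end{lemma}

\begin{proof}
By \eqref{sym} with $\vp(x)=x^{-1/2}$, \eqref{Wint} and the formula for $\ell$,
\[
\cN[p]=\iiint\Xi\,p(x)p(y)p(z)-\|p\|_1\int\e p+\iint\Xi_2\sqrt{xy}\,p(x)p(y).
\]
Here $\Xi_2$ is bounded, and
\[
3\,\Xi=\sqrt{\frac a{c+u}}+\sqrt{\frac a{a+v}}-2\sqrt{\frac ac}+\mathbf 1_{\{v<a\}}+\kappa\Big(\sqrt{\frac ac}-1-\sqrt{\frac ab}\Big).
\]
In particular, $\Xi\le1$ and $|\Xi|\le C\sqrt{a/(a+v)}$.

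Suppose that $\int\e^{3/2}|p_k-F|\to0$ and $\|p_k\|_1-\|F\|_1\to b_*\in[b_0/4,b_0]$. By H\"older's inequality, $\int(\sqrt\e+\e)|p_k-F|\to0$. We can also choose $r_k\to0$ such that $w_k=p_k\mathbf 1_{[0,r_k]}$ satisfies
\[
\|p_k-F-w_k\|_1\to0,\qquad\|w_k\|_1\to b_*.
\]
Expand the cubic term. The terms that contain both $w_k$ and $F$ tend to zero by dominated convergence, because for them $a\le r_k$ while $v$ has a positive limit almost everywhere. The term with three factors $w_k$ is at most $\|w_k\|_1^3$. Since $\cN[F]=0$,
\[
\limsup_k\cN[p_k]\le b_*^3-\lambda_Fb_*\le-\tfrac3{16}\lambda_Fb_0.
\]
The lemma follows by contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Put $L=\log(1/\rho)$ and $m=m_\rho$. Then $\bar K^2=\varkappa^2\lambda_FL$ and $\log(m\rho^{-3/2})\sim L$.

(i) Fix $\lambda_1\in(\lambda_F,\varkappa^2\lambda_F)$. Choose $T$ and $\delta\in(0,1)$ such that
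\[
\varkappa^2\lambda_F\,\frac{1-e^{-2\lambda_1T}}{\lambda_1}>1+\delta.
\]
Suppose that $T_{\max}>T$. By Lemma \ref{entropy}, $\lambda(t)+D(\delta)(N+m)\sqrt\rho\le\lambda_1$ for small $\rho$, uniformly in $q_0$. So \eqref{crit} holds, and a condensate is present at time $T$. This is a contradiction.

(ii) Take $f_0(\e)=aF(b\e)+q_0(\e)$, where $q_0$ is the peak with parameters $(\rho,m,h)$. For the first assertion, let $a=b=1$. For the second, choose $a,b$ so that $f_0$ has mass $N$ and energy $E$. In both cases $a,b\to1$ as $\rho\to0$, uniformly in $h$, and $f_0\ge F(0)/2$ on $[0,\rho]$. It remains to prove that $T_{\max}=\infty$.

Split $f=p+q$ as in Lemma \ref{split}, with background $aF(b\,\cdot)$. Fix $\lambda_1\in(\varkappa^2\lambda_F,\lambda_F)$, and let $\rho$ be small. By Lemma \ref{entropy} and the bound on the energy of $q$, we have $\lambda(t)\ge\lambda_1$, and both $f(t)$ and $p(t)$ satisfy the first condition of Lemma \ref{barrier}. This holds for all $t<T_{\max}$ and all $h$. Put $T_1=\sqrt L$, and choose $h$ so small that
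\[
K(t)\le\bar Ke^{-\lambda_1t}+b_0/4\qquad(t\le T_1,\ t<T_{\max}).
\]
Initially $P=\|F\|_1+o(1)$. As long as $t\le T_1$ and $P\le\|F\|_1+b_0$,
\[
2\int_0^t(K+P)^2\le\frac{\varkappa^2\lambda_F}{\lambda_1}L+C\sqrt L.
\]
By Lemma \ref{split}(ii), $A\le\rho^{-1+\eta}$ for some $\eta>0$ independent of $\rho$. Therefore $Am^2\to0$, and Lemma \ref{split}(iii) becomes $P'\le\cN[p]+o(1)$. By Lemma \ref{barrier}, $P$ decreases whenever $P-\|F\|_1\in[b_0/4,b_0]$. So $P\le\|F\|_1+b_0/2$ up to time $\min(T_1,T_{\max})$.

It follows that $T_{\max}>T_1$. Since $\bar Ke^{-\lambda_1T_1}\to0$, we also have $\|f(T_1)\|_1<\|F\|_1+b_0$. For $t\ge T_1$, apply Lemma \ref{barrier} to $f$ itself, which satisfies $\frac d{dt}\|f\|_1=\cN[f]$. We obtain $\|f(t)\|_1\le\|F\|_1+b_0$ for all $t\in[T_1,T_{\max})$. Hence $T_{\max}=\infty$.
\end{proof}

\end{document}
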